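\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\AltE}{\mathrm{AE}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\cC}{\mathcal{C}}

\title{Tight Model Checking Lower Bounds\\ for Paths and Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lampis proved that, unless $\E=\NE$, MSO logic cannot be model checked on
uncolored paths in time $f(|\phi|)n^{O(1)}$ with $f$ elementary. We determine
the exact assumption behind this lower bound, the height of the tower in $f$,
and the hereditary classes on which the tower appears. For algorithms with
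sublinear memory we remove the assumption altogether.

First, an elementary $f$ is possible on paths \emph{if and only if}, for some
$d$, alternating time $2^{O(\ell)}$ with $\log^{(d)}\ell$ alternations collapses
to $\E$. As soon as one level of the exponential hierarchy differs from $\E$,
the function $f$ must be a tower of height $\Omega(|\phi|)$, which is optimal.
Second, the same height is necessary \emph{unconditionally} for algorithms that
use space $f(|\phi|)n^{1-\varepsilon}$, even nondeterministic ones. Finally, we
prove, again unconditionally, that a hereditary class has such an algorithm with
elementary $f$ exactly when it has bounded shrub-depth. Without the space
restriction, this dichotomy holds unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem supplies, in one statement, an efficient algorithm
for every problem that can be written down in some logic. The model for such
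statements is Courcelle's theorem \cite{Cou90}: a sentence $\phi$ of monadic
second-order logic (MSO) can be evaluated on $n$-vertex graphs of bounded
treewidth in time $f(|\phi|)n$. The price of this generality is the function
$f$, a tower of exponentials of height linear in $|\phi|$. Frick and Grohe
\cite{FG04} showed that no elementary $f$ is possible, already on binary words,
unless $\mathrm{P}=\mathrm{NP}$. For trees and graphs of bounded treewidth,
Lokshtanov et al.\ \cite{LPSXZ26} recently obtained nearly ETH-tight bounds in
terms of the quantifier prefix.

The tower disappears on graphs of bounded vertex cover \cite{Lam12} and, more
generally, on classes of bounded shrub-depth \cite{GH15,GHNOO19}. These classes
exclude long induced paths, and Lampis \cite{Lam14} gave the reason: unless
$\E=\NE$, the dependence on $\phi$ is non-elementary on uncolored paths. To our
knowledge this is still the best lower bound for paths. M\"ahlmann \cite{Mah25}
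has since identified the induced subgraphs that obstruct bounded shrub-depth and
interpreted paths in them. As Jedelsk\'y \cite{Jed26} notes, Lampis's bound
therefore passes to a hereditary class of unbounded shrub-depth, provided that
its obstructions can be computed efficiently.

Several questions remain. Is $\E\neq\NE$ the right assumption, and is one needed
at all? How tall must the tower be? The formulas of \cite{Lam14} have length
$2^{O(\log^*n)}$, so that proof forces only height $\Omega(\log|\phi|)$. And is
shrub-depth the true boundary, even for classes whose obstructions we cannot
compute? We address these questions with three results.

Our first result turns the lower bound for paths into an equivalence
(Theorem~\ref{thm:paths}). Consider alternating machines that run in time
$2^{O(\ell)}$ on inputs of length $\ell$. An elementary dependence is possible
exactly when, for some $d$, such machines with $\log^{(d)}\ell$ alternations
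accept only languages in $\E$. Towers of height $\delta|\phi|$ are possible for
all $\delta>0$ exactly when the same collapse occurs for $O(\log^*\ell)$
alternations. The assumptions we obtain thus cannot be weakened. They follow
from $\E\ne\NE$, and also from the separation of $\E$ from any higher level of
the exponential hierarchy. Under such a separation we further show that the
height of the tower equals the number of quantifier alternations, up to an
additive constant.

The equivalence shows that an unconditional time lower bound would separate
$\mathrm{P}$ from $\mathrm{PSPACE}$. Our second result is that this obstacle
vanishes once memory is slightly restricted (Theorem~\ref{thm:space}). The usual
automaton algorithm for paths needs $O(\log n)$ bits besides the automaton. We
prove, with no complexity assumption, that every algorithm running in time
$f(|\phi|)n^{O(1)}$ and space $f(|\phi|)n^{1-\varepsilon}$ needs a tower of
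height $\Omega(|\phi|)$. The proof constructs a short sentence which says that
the algorithm rejects it.

Finally, we classify all hereditary classes (Theorem~\ref{thm:hereditary}).
Bounded shrub-depth allows an elementary dependence together with logarithmic
space. Unbounded shrub-depth forces a tower of linear height: unconditionally in
space $f(|\phi|)n^{1-\varepsilon}$, and unless
$\mathrm{NP}\subseteq\mathrm{P/poly}$ in general. No computability hypothesis on
the class is needed. For hereditary classes of unbounded diameter, which
\cite{Lam14} treats under $\E\neq\NE$, we need only
$\mathrm{P}\neq\mathrm{NP}$.

All three results rest on a formula of length $O(\log^*n)$ that defines addition
on a linear order with $n$ elements. Its ingredients are classical. Measuring
long distances with nested counters goes back to Stockmeyer \cite{Sto74} and
recurs in \cite{GS05,HV22}. Using such counters to do arithmetic on a path,
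whose length encodes the input, is the idea of \cite{Lam14}. The link between
MSO with addition and alternating linear time is due to Lynch \cite{Lyn82} and
More and Olive \cite{MO97}. Our simulation of machines follows
Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep70}, whose theorem is combined with
diagonalization in the time-space lower bounds of \cite{Kan84,For00}.

\section{Preliminaries}\label{sec:prelim}

MSO on graphs means MSO$_1$. The length $|\phi|$ counts symbols, a variable
being one symbol, so $\phi$ can be written with $O(|\phi|\log|\phi|)$ bits. The
connectives $\to$ and $\leftrightarrow$ are abbreviations. A formula is
$\Sigma_a$ if it has a prenex form, obtained by the usual rules, with at most
$a$ alternating blocks of quantifiers, the first existential. A block may mix
element and set variables, and $\Pi_a$ is the dual notion. Passing to prenex
form changes the length by a constant factor.

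An ordered structure has universe $\{0,\dots,n-1\}$ with the order $<$. The
logic MSO[$+$] may also use the relation $x+y=z$. On the $n$-vertex path $P_n$,
a fixed MSO formula defines such an order once an endpoint $s$ is chosen: $x<y$
if $x\ne y$ and $x$ lies on the subpath from $s$ to $y$. Hence a sentence about
pure orders can be translated to paths, at the cost of a constant factor in its
length and a constant number of extra blocks. Two vertices are \emph{twins} if
no third vertex is adjacent to exactly one of them. This is an equivalence
relation. A class is \emph{hereditary} if it is closed under induced subgraphs.

Let $\exp^{(0)}(x)=x$, $\exp^{(d+1)}(x)=2^{\exp^{(d)}(x)}$ and
$\tow(x)=\exp^{(\lfloor x\rfloor)}(1)$. We write $\log^{(d)}n$ for the least
integer $i\ge1$ with $\exp^{(d)}(i)\ge n$, and $\log^*n$ for the least integer
$i\geq 1$ with $\tow(i)\ge n$. We will often use that
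$\tow(\frac12\log^*n+O(1))\le\log n$ for large $n$. A function is elementary if
it is bounded by some $\exp^{(d)}$.

Algorithms are Turing machines with a read-only input tape, deterministic unless
stated otherwise. A model-checking algorithm for a class $\cC$ receives a
sentence $\phi$ and the adjacency matrix of a graph $G\in\cC$, with the vertices
in any order, and decides whether $G\models\phi$. Write $k=|\phi|$ and
$n=|V(G)|$. The algorithm has \emph{dependence} $f$ if it runs in time
$O(f(k)n^c)$ for a constant $c$. It is a \emph{small-space} algorithm with
dependence $f$ if it also uses space $O(f(k)n^{1-\varepsilon})$ for a constant
$\varepsilon>0$. The standard translation into automata (see \cite{FG04}) costs
one exponential for the quantifier-free part and one per block. On paths it
gives small-space algorithms with dependence $\tow(O(k))$ for all sentences, and
$\exp^{(a+1)}(O(k))$ for $\Sigma_a$ sentences.

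The classes $\E$, $\NE$ and $\mathrm{ESPACE}$ are deterministic time,
nondeterministic time and space $2^{O(\ell)}$, where $\ell$ is the input length.
Let $\AltE[a]$ be the class of languages accepted by alternating machines in
time $2^{O(\ell)}$ with at most $a(\ell)$ existential and universal phases, the
first existential. The exponential hierarchy is $\EH=\bigcup_{j\ge1}\AltE[j]$.
Put
\[
 \AltE_*=\bigcup_{C\ge1}\AltE[C\log^*\ell],\qquad
 \AltE_d=\AltE[\log^{(d)}\ell]\quad(d\ge1).
\]
Then $\E\subseteq\NE\subseteq\EH\subseteq\AltE_*\subseteq\AltE_d
\subseteq\mathrm{ESPACE}$. In contrast with the polynomial hierarchy, we know of
no proof that $\E=\NE$ makes the higher classes collapse; see \cite{HIS85}.

\section{Paths}\label{sec:paths}

In this section we characterize the collapses that fast model checking on paths
is equivalent to. The plan is to describe a computation in MSO[$+$], where this
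is comparatively easy, and then to remove addition. The cost of the removal
determines the height of the tower in the lower bound, so we deal with it first.

\subsection{Adding with Short Formulas}

We begin with a ruler, that is, a formula recognizing one very large distance.
For $b\ge2$ let
\[
 L_0(b)=b,\qquad L_{j+1}(b)=L_j(b)\cdot2^{L_j(b)}.
\]
An interval has length $L2^L$ when it can be cut into blocks of length $L$ on
which a binary counter runs through all its values once. As in \cite{Sto74}, the
conditions can be arranged so that the shorter ruler is used a single time,
negatively. Each new exponential then costs $O(1)$ symbols and one alternation.

\begin{lem}\label{lem:ruler}
For $h\ge0$ and $b\ge2$ there is a $\Sigma_{h+O(1)}$ formula $D_h(x,y)$ of
length $O(h+b)$ which, on orders with $n\ge L_h(b)$ elements, holds exactly when
$y-x=L_h(b)$.
\end{lem}

\begin{proof}
The formula $D_0$ is a chain of $b$ successor steps. For the induction, given
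$x,y$ and a set $M$, call $[p,q)$ a \emph{block} if $p<q$ are consecutive
elements of $M\cap[x,y]$. Define
\[
 D_{j+1}(x,y):=\exists M\,\exists B\,
 \bigl(\alpha\land\forall u\,\forall v\,(D_j(u,v)\to\beta)\bigr).
\]
Here $\alpha$ states that $x<y$, that $x,y\in M$, that the first block is
disjoint from $B$, and that the last block is the only one contained in $B$. The
formula $\beta$ states:
\begin{enumerate}
\item[(i)] If $u\in M\cap[x,y)$ or $v\in M\cap(x,y]$, then $[u,v)$ is a block.
\item[(ii)] If $x\le u$ and $v<y$, then $v\in B$ if and only if exactly one of
the following holds: $u\in B$; all positions preceding $u$ in its block are in
$B$.
\end{enumerate}
Both are fixed first-order formulas, so the length grows by a constant at each
level. Choose $s$ such that $D_0$ is $\Sigma_s$ and $\alpha,\beta$ are $\Pi_s$.
By induction $D_j$ is $\Sigma_{j+s}$.

Let $L=L_j(b)$ and $n\ge L_{j+1}(b)\ge2L$. Suppose that $D_{j+1}(x,y)$ holds,
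and let $[p,q)$ be a block. Since $n\ge 2L$, we have $p+L<n$ or $q-L\ge0$.
Applying (i) to $(p,p+L)$ or to $(q-L,q)$ gives $q-p=L$. Read $B$ on each block
as a binary number, least significant bit first. By (ii), each block after the
first holds the number of its predecessor plus one, modulo $2^L$. By $\alpha$
the count starts at $0$ and stops on first reaching $2^L-1$. Thus there are
$2^L$ blocks and $y-x=L2^L$. Conversely, if $y-x=L2^L$, these blocks and numbers
give sets $M,B$ that satisfy the formula.
\end{proof}

A single ruler is enough to add, as long as it is neither too long nor too
short. We write the universe in rows and number the rows with a counter. A
diagonal then converts column numbers into row numbers. Say that $L\ge2$
\emph{fits} $n$ if $16L^2\le n<4L\cdot16^L$.

\begin{lem}\label{lem:add}
There is a fixed MSO formula over $\{<,D\}$ that defines $x+y=z$ on the
$n$-element order whenever $D(x,y)$ means $y-x=L$ for some $L$ that fits $n$.
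\end{lem}

\begin{proof}
Let $w=4L$, so that $w^2\le n<w2^w$. The distances $w$ and $w+1$ are definable.
So are congruence modulo $w$ and modulo $w+1$, by quantifying over sets closed
under steps of that length. Write $x=q(x)w+r(x)$ with $0\le r(x)<w$. A
\emph{register} is a subset of $[0,w)$, read as a binary number below $2^w$.
Addition of registers, without overflow, is first-order definable by the carry
rule.

We can load $q(x)$ into a register. Row $i$ is the interval $[iw,(i+1)w)$, and
it is complete if it lies inside the universe. Using congruence modulo $w$, the
trace of a set $B$ on a complete row can be copied to a register. Guess $B$ such
that row $0$ holds $1$ and each later complete row holds one more than its
predecessor. Such a set exists since $n/w<2^w$. Then $q(x)$ is $0$ if $x<w$, and
otherwise it is the number held by the row containing $x-w$.

We can also load $r(x)$. The least multiple of $w+1$ congruent to $x$ modulo $w$
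is $x'=r(x)(w+1)$. It lies in the universe because $x'<w^2$, and $q(x')=r(x)$.
In particular we can load $w=r(w-1)+1$. Now $x+y=z$ if and only if, for some
$e\in\{0,1\}$,
\[
 q(x)+q(y)+e=q(z)\quad\text{and}\quad r(x)+r(y)=r(z)+ew .
\]
When these equations hold, all sums in them are below $2^w$, since $2w<2^w$.
They can therefore be checked in registers.
\end{proof}

Substituting the ruler at each of its occurrences would multiply lengths. The
abbreviation trick (see \cite{FR79}) makes them add instead.

\begin{lem}\label{lem:elim}
There is a constant $K$ with the following property. From an MSO[$+$] formula
$\phi$, possibly with further relation symbols, and $h\ge0$, $b\ge2$, one can
compute in time polynomial in $|\phi|+h+b$ an MSO formula $\phi^{h,b}$ of length
at most $K(|\phi|+h+b)$. It is equivalent to $\phi$ on all ordered structures
whose size $L_h(b)$ fits. If $\phi$ is $\Sigma_a$, then $\phi^{h,b}$ is
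$\Sigma_{a+h+K}$.
\end{lem}

\begin{proof}
Put $\phi$ in prenex form and replace addition by the formula of
Lemma~\ref{lem:add}. This gives a formula $\bar Q\,\theta$ of length
$O(|\phi|)$, with $O(1)$ more blocks and $\theta$ quantifier-free. Let
$D(s_i,t_i)$, $1\le i\le r$, be the $D$-atoms of $\theta$. Obtain $\theta'$ by
replacing the $i$-th of them with $p_i=o$, for new variables $p_i,o$. Let
$\phi^{h,b}$ be
\[
 \bar Q\,\exists o\,\exists p_1\dots\exists p_r\Bigl(\theta'\land
 \forall s\,\forall t\,\forall p\Bigl(
 \bigvee_{i}(s=s_i\land t=t_i\land p=p_i)\to
 \bigl(p=o\leftrightarrow D_h(s,t)\bigr)\Bigr)\Bigr).
\]
The second conjunct says that $p_i=o$ exactly when $D_h(s_i,t_i)$, which can
always be arranged as $n\ge2$. After expanding $\leftrightarrow$ there are two
copies of $D_h$, and the bounds follow from Lemma~\ref{lem:ruler}.
\end{proof}

It remains to choose $h$ and $b$. Since $32L^24^L\le4L\cdot16^L$ for $L\ge2$,
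\begin{equation}\label{eq:fit}
 16L^2\le n<16(L2^L)^2\quad\Longrightarrow\quad
 L\text{ fits every size in }[n,2n].
\end{equation}
For $n\ge64$ let $h$ be largest with $16L_h(2)^2\le n$, and write
$\phi^{[n]}=\phi^{h,2}$. As $L_h(2)\ge\tow(h)$, we have $h\le\log^*n$. Hence
$\phi^{[n]}$ is equivalent to $\phi$ on all sizes in $[n,2n]$, and
\begin{equation}\label{eq:length}
 |\phi^{[n]}|=O(|\phi|+\log^*n)
\end{equation}
with an absolute constant. It is computable in time polynomial in
$|\phi|+\log n$.

\subsection{Hardness for Paths}

With addition available, a fixed sentence can follow a computation of any
polynomial length, provided that many of its configurations fit into the
universe side by side. This is the argument of \cite{Nep70}, which we give in
the form needed here. An ordered structure is presented to a machine as the
tables of its relations, row by row, with separators.

\begin{lem}\label{lem:sim}
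Let $M$ be a nondeterministic machine whose inputs are ordered structures over a
fixed signature of unary and binary relations, and let $c,\varepsilon>0$. There
is an MSO[$+$] sentence $\Theta_M$ such that, on every input with sufficiently
many elements $n$:
\begin{itemize}
\item $\Theta_M$ is true if $M$ has an accepting run with at most $n^c$ steps
and $n^{1-\varepsilon}$ work cells;
\item $\Theta_M$ is false if $M$ has no accepting run.
\end{itemize}
\end{lem}

\begin{proof}
We first define more arithmetic. We have $y\mid z$ exactly when $z$ belongs to
every set that contains $0$ and is closed under adding $y$. For $0\le x\le y-2$,
the product $xy$ is the least $z\ge x$ with $y\mid z$ and $(y-1)\mid(z-x)$,
because $z=iy$ meets the last condition exactly when $i\equiv x\pmod{y-1}$. The
other nontrivial products follow by symmetry and at most two additions. From $+$
and $\times$, the relation ``bit $j$ of $x$ is $1$'' is first-order definable on
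initial segments of $\mathbb N$ \cite[Theorem 1.17]{Imm99}.

We may assume that $c$ is an integer and $\varepsilon<1$. Fix an integer
$g>1/\varepsilon$. Let $r$ be the largest integer with $r^g<n$, and let
$s=\lfloor(n-1)/(r+1)\rfloor$. Both are definable. For large $n$ we have
$s>n^{1-\varepsilon}+\log n$ and $r^{gc+1}\ge n^c$.

Represent a configuration with $s$ cells per work tape by a fixed-length tuple
of subsets of $[0,s)$. The sets record the tape symbols, the work heads, the
state, and the position of the input head, whose row and column are stored in
binary. A step reads one table entry, changes boundedly many cells next to the
heads, and updates the row and column. So there is a formula
$R_0(\bar X,\bar Y)$ saying that $\bar X,\bar Y$ are configurations and that
$\bar Y$ is reachable from $\bar X$ in at most one step.

For a tuple of sets $\bar Z$ and $j\le r$, let $\bar Z_j$ be the definable tuple
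of slices $\{p<s: js+p\in Z\}$. Put
\[
 R_{i+1}(\bar X,\bar Y):=\exists\bar Z\,\bigl(\bar Z_0=\bar X\land
 \bar Z_r=\bar Y\land\forall j<r\;R_i(\bar Z_j,\bar Z_{j+1})\bigr).
\]
The $r+1$ slices are disjoint parts of the universe, so they can be filled
independently. By induction, $R_i$ expresses reachability in at most $r^i$ steps
within $s$ cells. Let $\Theta_M$ say that $R_{gc+1}$ links the initial
configuration to an accepting one.
\end{proof}

Next we encode an input in the size of an order, and spend one set quantifier on
each phase of an alternating machine.

\begin{lem}\label{lem:red}
Let $a(\ell)=O(\ell)$ be computable in time polynomial in $\ell$, and let
$X\in\AltE[a]$. From any sufficiently long word $x$ of length $\ell$ one can
compute, in time $2^{O(\ell)}$, a number $n=2^{\Theta(\ell)}$ and an MSO[$+$]
sentence $\psi$ of length $O(a(\ell))$ such that $x\in X$ if and only if $\psi$
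holds on the $n$-element order. The sentence depends only on $X$ and the value
$a(\ell)$.
\end{lem}

\begin{proof}
Write $a=a(\ell)$. Listing the choices made in each phase gives a constant
$\gamma$ and a polynomial-time predicate $V$ such that, with
$T=2^{\gamma\ell}$,
\[
 x\in X\iff\exists W_1\,\forall W_2\cdots Q\,W_a\in\{0,1\}^T:\
 V(x,W_1,\dots,W_a).
\]
Let $n=2^{\kappa\ell}+\mathrm{val}(x)$, where $\mathrm{val}(x)<2^\ell$ is the
number with binary digits $x$ and $\kappa$ is a large constant.

Consider the following machine $M$, whose input is an $n$-element order with a
subset $W$. It recovers $\ell$ and $x$ from $n$. For $1\le i\le a$ it reads
$W_i$ from the first $T$ positions of $W$ congruent to $i-1$ modulo $a$. Then it
evaluates $V$. If $\kappa$ is large enough, then $aT\le n$ and $M$ runs in time
polynomial in $n$ and space $\sqrt n$. Take $\Theta_M$ from
Lemma~\ref{lem:sim} and let
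\[
 \psi:=\exists X_1\,\forall X_2\cdots Q\,X_a\,\exists W\,\Bigl(
 \forall j\,\bigl(j\in W\leftrightarrow j\in X_{1+(j\bmod a)}\bigr)
 \land\Theta_M(W)\Bigr).
\]
To write the first conjunct, name $0,\dots,a$ by a successor chain, compute
$j\bmod a$ with a fixed formula, and distinguish $a$ cases. This takes $O(a)$
symbols. The set $X_i$ determines $W_i$ and no other argument of $V$, and every
value of $W_i$ arises. So $\psi$ holds exactly when $x\in X$.
\end{proof}

\begin{thm}\label{thm:paths}
Consider MSO model checking on uncolored paths.
\begin{enumerate}
\item[(a)] There is an algorithm with elementary dependence if and only if
$\E=\AltE_d$ for some $d$.
\item[(b)] There is, for every $\delta>0$, an algorithm with dependence
$\tow(\delta k)$ if and only if $\E=\AltE_*$.
\end{enumerate}
\end{thm}

\begin{proof}
We first derive the collapses. Let $X\in\AltE[a]$, where $a$ is
$\log^{(d)}\ell$ or $C\log^*\ell$. Given $x$, take $n$ and $\psi$ from
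Lemma~\ref{lem:red} and translate $\psi^{[n]}$ into a sentence $\phi$ about
paths. Then $x\in X$ if and only if $P_n\models\phi$. Since
$\log^*n\le\log^*\ell+O(1)$, the bound \eqref{eq:length} gives
$|\phi|\le C'a(\ell)$ for a constant $C'$ depending on $X$. An algorithm with
dependence $f$ therefore decides $X$ in time $f(|\phi|)2^{O(\ell)}$.

For (a), suppose $f\le\exp^{(e)}$ and take $d=e+1$. For large $\ell$ we have
$C'a(\ell)\le2^{a(\ell)-1}$, so $f(|\phi|)\le\exp^{(d)}(a(\ell)-1)<\ell$. Thus
$\AltE_d=\E$. For (b), use the algorithm for $\delta=1/(2CC')$. Then
$\tow(\delta|\phi|)\le\ell$ for large $\ell$, so $X\in\E$. Thus $\AltE_*=\E$.

For the converses, let $Y_a$ be the language of words that consist of a binary
numeral $n$, a sentence $\phi$ and arbitrary padding, such that
$P_n\models\phi$ and $|\phi|\le a(\ell)$, where $\ell$ is the length of the
whole word. An alternating machine can put $\phi$ in prenex form, choose at most
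$n\le2^\ell$ bits for each variable, and evaluate the quantifier-free part. This
needs at most $|\phi|$ phases, so $Y_a\in\AltE[a]$.

Suppose that $\AltE[a]=\E$, and let $\ell_k$ be least with $a(\ell_k)\ge k$. Any
instance $(P_n,\phi)$ with $|\phi|=k$ can be padded to a word of length at least
$\ell_k$ and at most $O(\log n+k\log k+\ell_k)$. It is then decided in time
\[
 2^{O(k\log k+\ell_k)}\,n^{O(1)}.
\]
For $a=\log^{(d)}\ell$ we have $\ell_k\le\exp^{(d)}(k)$, and the dependence is
elementary. For $a=C\log^*\ell$ we have $\ell_k\le\tow(\lceil k/C\rceil)$, and
the dependence is $O(\tow(\delta k))$ whenever $C>1/\delta$.
\end{proof}

\subsection*{Further Consequences}

The inclusions of Section~\ref{sec:prelim} give the following strengthening of
the theorem of \cite{Lam14}, together with a converse.

\begin{cor}\label{cor:tight}
If $\E\ne\EH$, and in particular if $\E\neq\NE$, then for some $\delta>0$ no MSO
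model-checking algorithm for paths has dependence $\tow(\delta k)$. If
$\E=\mathrm{ESPACE}$, and in particular if $\mathrm{P}=\mathrm{PSPACE}$, then
some algorithm has elementary dependence.
\end{cor}

Since the ruler gains one exponential per alternation, we can also nearly match
the upper bound $\exp^{(a+1)}(O(k))$ on each fixed level of the quantifier
hierarchy.

\begin{cor}\label{cor:alt}
If $\E\ne\EH$, there is a constant $s$ such that, for every $a>s$, no algorithm
model checks $\Sigma_a$ sentences on paths with dependence $\exp^{(a-s)}(k)$.
\end{cor}

\begin{proof}
Take $X\in\EH\setminus\E$. Lemma~\ref{lem:red} now yields one fixed sentence
$\psi$. The translation $\phi$ of $\psi^{h,b}$ to paths has length $O(h+b)$ and
is $\Sigma_{h+s_0}$, with $s_0$ independent of $h$ and $b$. Put $s=s_0+1$ and,
for $a>s$, put $h=a-s_0$.

Given a large $n$, let $b$ be largest with $16L_h(b)^2\le n$. Since
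$L_h(b+1)\le L_h(L_1(b))=L_{h+1}(b)$, the number $L_h(b)$ fits $n$ by
\eqref{eq:fit}. As $b$ tends to infinity with $n$, eventually $|\phi|\le2^b$.
Then
\[
 \exp^{(a-s)}(|\phi|)\le\exp^{(h)}(b)\le L_h(b)\le n .
\]
An algorithm with this dependence would decide $X$ in time
$n^{O(1)}=2^{O(\ell)}$.
\end{proof}

\section{Orderable Graphs, Small Space}\label{sec:space}

So far we have simulated a machine for some other problem. But a small-space
model-checking algorithm is itself a machine to which Lemma~\ref{lem:sim}
applies. A sentence of length $O(\log^*n)$ can therefore run the algorithm on
that very sentence and contradict the answer.

All that the sentence needs is a linear order on the input graph. Say that an
MSO formula $\lambda(x,y,\bar p)$ \emph{orders} $G$ if it defines a linear order
on $V(G)$ for some values of the element and set parameters $\bar p$. The order
need not be unique, because the algorithm has to give the same answer for every
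numbering of the vertices. Nor do we need to construct any graph of the class,
which will matter in the next section. A nondeterministic algorithm is required
to have an accepting run exactly when $G\models\phi$, and to obey its resource
bounds on all runs.

\begin{thm}\label{thm:space}
For every MSO formula $\lambda$ there is $\delta>0$ with the following property.
If $\lambda$ orders arbitrarily large graphs of a class $\cC$, then MSO model
checking on $\cC$ has no small-space algorithm with dependence $\tow(\delta k)$,
not even a nondeterministic one.
\end{thm}

\begin{proof}
Fix an effective numbering of the MSO[$+$] formulas $\chi(Z)$ about ordered
graphs with one free set variable. If $\chi$ has number $e$, let
\[
 \chi^-:=\neg\exists Z\,\bigl(Z=\{e\}\land\chi(Z)\bigr),
\]
where $e$ is named by a successor chain. Let $\phi_{e,n}$ be the MSO sentence
about graphs which says: for some $\bar p$, the formula $\lambda$ defines a
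linear order, and $(\chi^-)^{[n]}$ holds with this order in place of $<$. By
\eqref{eq:length},
\[
 |\phi_{e,n}|\le K_\lambda(|\chi^-|+\log^*n)
\]
for a constant $K_\lambda$ depending only on $\lambda$. Put
$\delta=1/(2K_\lambda)$. For each fixed $e$ and all large $n$ we then have
$\tow(\delta|\phi_{e,n}|)\le\log n$.

Suppose that $A$ is an algorithm as in the statement, with space exponent
$1-\varepsilon$, where $0<\varepsilon<1$. Define a machine $M$ on inputs
$(G,<,Z)$ as follows. It rejects unless $Z=\{e\}$ for the number $e$ of a
formula. Otherwise it writes down $\phi_{e,n}$ and runs $A$ on this sentence and
the adjacency matrix of $G$, which it reads from its own input tape. There is a
constant $c$, independent of $e$, such that for each fixed $e$ and all large
$G\in\cC$ this takes at most $n^c$ steps and $n^{1-\varepsilon/2}$ cells.

Apply Lemma~\ref{lem:sim} to $M$ with these bounds. Let $\chi(Z)$ be the
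resulting formula, and let $e$ be its number. Take a sufficiently large graph
$G\in\cC$ that $\lambda$ orders, and write $\phi=\phi_{e,n}$. For \emph{every}
linear order $<$ on $V(G)$,
\[
 (G,<)\models\chi(\{e\})\iff A\text{ accepts }(G,\phi)\iff G\models\phi .
\]
Thus, for every order, $(G,<)\models\chi^-$ if and only if $G\not\models\phi$.
But $\phi$ says that $\chi^-$ holds for some order defined by $\lambda$, and at
least one such order exists. Hence $G\models\phi$ if and only if
$G\not\models\phi$, a contradiction.
\end{proof}

\begin{cor}\label{cor:space}
There is $\delta>0$ such that no small-space MSO model-checking algorithm for
paths has dependence $\tow(\delta k)$. In particular, $P_n\models\phi$ cannot be
decided in space $f(k)+O(\log n)$ with $f$ elementary. For no $\varepsilon>0$
can it be decided in time $O(\tow(\delta k)n^{1-\varepsilon})$, even when $n$ is
given in binary.
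\end{cor}

\begin{proof}
One formula orders all paths. An algorithm with space $f(k)+O(\log n)$ takes
time $2^{O(f(k)+k)}n^{O(1)}$, so it is a small-space algorithm with elementary
dependence. An algorithm of the last kind becomes a small-space algorithm if we
first count the vertices.
\end{proof}

For instance, no version of the logspace Courcelle theorem \cite{EJT10} can run
in space $f(k)+O(\log n)$ with $f$ elementary, whatever the relations between
complexity classes turn out to be.

\section{Shrub-Depth}\label{sec:shrub}

We now locate the boundary of elementary model checking among hereditary
classes. For $d\ge1$, a \emph{$(d,m)$-tree-model} of $G$ is a rooted tree whose
leaves are the vertices of $G$, all at depth $d$ and colored with $m$ colors.
The adjacency of two distinct vertices must be a function, called the
\emph{rule}, of their colors and the depth of their closest common ancestor. A
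class has \emph{bounded shrub-depth} if, for some $d$ and $m$, all its graphs
have $(d,m)$-tree-models \cite{GHNOO19}. Tree-models restrict to induced
subgraphs.

The half-graph $H_t$ has vertices $a_1,\dots,a_t,b_1,\dots,b_t$ and edges
$a_ib_j$ for $i\le j$. A \emph{flipped} $H_t$ arises by complementing any of the
following: the adjacencies among the $a_i$, those among the $b_j$, and those
between the two sides. The graph $mP_t$ is the disjoint union of $m$ copies of
$P_t$, and its $j$-th \emph{layer} consists of the $j$-th vertices of these
paths. A \emph{flipped} $mP_t$ is given by a symmetric $t\times t$ binary matrix
$F$: the adjacency of distinct vertices in layers $i$ and $j$ is complemented
when $F(i,j)=1$. We rely on two known theorems.

\begin{thm}[\cite{Mah25}]\label{thm:mah}
A graph class has bounded shrub-depth if and only if, for some $t$, it excludes
all flipped $H_t$ and all flipped $tP_t$ as induced subgraphs.
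\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{GH15}}]\label{thm:gh}
For every height $d$ and finite set of labels there is an elementary function
$R$ with the following property. If a node of a labelled rooted tree of height
at most $d$ has more than $R(k)$ isomorphic child subtrees, then deleting one of
them preserves the truth value of every MSO sentence of length at most $k$.
\end{thm}

By Theorem~\ref{thm:mah}, a hereditary class of unbounded shrub-depth contains a
flipped $H_t$ for every $t$, or a flipped $tP_t$ for every $t$.

\subsection{Undoing Flips}

For the lower bounds we must recover the paths hidden in a flipped $mP_t$.
M\"ahlmann \cite{Mah25} does this with first-order interpretations. We use a
simple version which loses no vertices and allows paths of different lengths.

\begin{lem}\label{lem:unflip}
There is a first-order formula $\eta(u,v)$ with the following property. If $G$
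is an induced subgraph of a flipped $mP_t$ that retains at least seven of the
paths entirely, then $\eta$ defines in $G$ the edges present before the flip.
\end{lem}

\begin{proof}
Write $u\approx v$ if at most four other vertices are adjacent to exactly one of
$u,v$. If the layers of $u$ and $v$ have equal rows in $F$, then $u\approx v$,
since all degrees were at most two before the flip. Suppose that the rows differ
in column $j$. At least five complete paths avoid $u$ and $v$, and their
vertices in layer $j$ show that $u\not\approx v$. So $\approx$ is equality of
rows.

If the entry of $F$ for the layers of $u$ and $v$ is $0$, then $u$ has at most
two neighbors in the $\approx$-class of $v$. If it is $1$, then $u$ has at least
six, one on each complete path avoiding $u$. This entry is therefore definable,
and $\eta$ takes its exclusive or with the adjacency of $u\neq v$.
\end{proof}

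For the upper bound we must find a tree-model in little space. Chen and Flum
\cite{CF20} showed that tree-models are first-order definable, and deduced
constant-depth circuits for MSO model checking. We include a direct proof of the
weaker fact that we use.

\begin{lem}\label{lem:model}
For all $d,m$ there are a number $m'$ and a logspace algorithm that, given $G$,
outputs a $(d,m')$-tree-model of $G$ or reports failure. It succeeds whenever
$G$ has a $(d,m)$-tree-model.
\end{lem}

\begin{proof}
For $d=1$, color the vertices by their twin classes, and fail if there are more
than $m$ classes.

Let $d\ge2$. The algorithm tries every set $S$ of at most $3m$ vertices and
every symmetric binary function $F'$ on pairs of subsets of $S$. Let
$\tau(v)=N(v)\cap S$, and form $G'$ by complementing the adjacency of $u,v$
whenever $F'(\tau(u),\tau(v))=1$. For each component $Q$ of $G'$, run the
algorithm for $(d-1,3m^2)$ on $G[Q]$. If all calls succeed, attach the resulting
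trees to a new root. Add to the color of each vertex $v$ both $\tau(v)$, as a
subset of $\{1,\dots,3m\}$, and the rule of its component's model. This is a
tree-model of $G$ with boundedly many colors, since adjacency between components
is given by $F'$. Components can be found in logspace \cite{Rei08} and the
recursion has constant depth, so the space is logarithmic.

It remains to show that some choice succeeds if $G$ has a $(d,m)$-tree-model.
Call the sets of leaves below the children of the root \emph{parts}. Vertices
$u,v$ in different parts have adjacency $F(\bar u,\bar v)$, where $\bar u$ is
the color of $u$ and $F$ is symmetric. Call a color \emph{heavy} if it occurs in
at least three parts. Put into $S$ three vertices from different parts for each
heavy color, and for each other color one vertex from each part where it occurs.
Let $U$ be the union of the parts that meet $S$. Every vertex outside $U$ has a
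heavy color. Moreover:
\begin{enumerate}
\item[(1)] For a heavy color $c$, the value $F(\bar v,c)$ is determined by
$\tau(v)$. It is the majority of the adjacencies of $v$ to the three
representatives of $c$.
\item[(2)] For $v\notin U$ and any color $c$ that occurs, $F(\bar v,c)$ is
determined by $\tau(v)$. It is the adjacency of $v$ to any representative of
$c$.
\end{enumerate}
Suppose that $\tau(u)=\tau(u')$ and $\tau(v)=\tau(v')$, and that neither
$\{u,v\}$ nor $\{u',v'\}$ lies inside $U$. By symmetry let $v\notin U$. Then
$F(\bar u,\bar v)=F(\bar u',\bar v)$ by (1). Also
$F(\bar u',\bar v)=F(\bar u',\bar v')$, by (2) if $v'\notin U$ and by (1) if
$u'\notin U$. So there is a symmetric $F'$ with
$F'(\tau(u),\tau(v))=F(\bar u,\bar v)$ for all pairs not inside $U$.

For this choice, every component of $G'$ lies inside $U$ or inside one part.
Each part has a $(d-1,m)$-tree-model. The graph $G[U]$ has a
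$(d-1,3m^2)$-tree-model: identify the roots of its at most $3m$ parts and record
the part in each color. Hence all recursive calls succeed.
\end{proof}

\subsection{The Dichotomy}

\begin{thm}\label{thm:hereditary}
There is $\delta>0$ such that the following holds for MSO model checking on
every hereditary class $\cC$.
\begin{enumerate}
\item[(a)] If $\cC$ has bounded shrub-depth, there is an algorithm with time
$f(k)n^{O(1)}$ and space $f(k)+O(\log n)$ for an elementary $f$.
\item[(b)] If $\cC$ has unbounded shrub-depth, there is no small-space algorithm
with dependence $\tow(\delta k)$, not even a nondeterministic one.
\item[(c)] If $\cC$ has unbounded shrub-depth, there is no algorithm with
dependence $\tow(\delta k)$, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We run the kernelization of \cite{GH15} in little space.
Lemma~\ref{lem:model} gives access to a tree-model of $G$, whose bits we
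recompute when needed. Adjacency is defined in this tree by a formula of bounded
length, so $\phi$ translates into a sentence $\phi'$ of length $O(k)$ about the
tree. Define the \emph{form} of a node recursively as its label together with
the number of its children of each form, capped at the value $R(|\phi'|)$ from
Theorem~\ref{thm:gh}. As the height is constant, there are elementarily many
forms, and each describes a tree of elementary size. A depth-first search
computes the form of the root, storing one table of capped counters per level
and $O(\log n)$ further bits. By Theorem~\ref{thm:gh}, we may evaluate $\phi'$
by brute force on the tree that this form describes.

(b) A flipped $H_t$ is ordered by a fixed formula with one side as a parameter.
Put that side first, and order each side by inclusion of neighborhoods in the
other side. These neighborhoods form a strict chain whether or not the edges
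between the sides were complemented. A flipped $7P_t$ is ordered by a fixed
formula with seven endpoints as parameters: recover the paths by
Lemma~\ref{lem:unflip} and concatenate them. The class $\cC$ contains
arbitrarily large graphs of one of these two kinds, so Theorem~\ref{thm:space}
applies.

(c) We reduce from SAT. For an instance $x\in\{0,1\}^\ell$ let
\[
 U=\{2i-1: 1\le i\le\ell,\ x_i=1\}\cup\{2\ell+1\}.
\]
Choose an odd $n\ge2\ell+3$, depending only on $\ell$ and polynomial in it, such
that a nondeterministic machine can decode $x$ from $U$ and test satisfiability
in polynomial time and space $\sqrt n$. By Lemma~\ref{lem:sim}, for large $\ell$
a fixed MSO[$+$] sentence $\Theta$ holds in $(\{0,\dots,n-1\},<,U)$ exactly when
$x$ is satisfiable. We encode this structure in a graph of $\cC$.

Suppose first that $\cC$ contains flipped half-graphs of every order. Let
$u_j=1$ if $j\in U$ and $u_j=0$ otherwise, and form the word
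\[
 \mathsf b^3\,(\mathsf a\mathsf b^{1+u_0})\cdots
 (\mathsf a\mathsf b^{1+u_{n-1}})\,\mathsf a\,\mathsf b^4 .
\]
In a flipped $H_{3n+8}$ from $\cC$, keep $a_p$ if the $p$-th letter is
$\mathsf a$, keep $b_p$ if it is $\mathsf b$, and delete all other vertices.

The twin classes of this graph are the maximal runs of equal letters. Indeed,
two vertices on one side are twins exactly when no letter of the other side lies
between them. For an $\mathsf a$-vertex $u$ and a $\mathsf b$-vertex $v$, pick
$y,z\neq v$ from the first and last runs. They agree on $v$ and disagree on $u$,
so one of them distinguishes $u$ from $v$.

The first and last runs are thus definable as the only twin classes of sizes
three and four. Let $y$ and $z$ be members of them. The $\mathsf a$-vertices are
the other vertices adjacent to exactly one of $y,z$. A $\mathsf b$-vertex $v$
comes after an $\mathsf a$-vertex $u$ exactly when
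$E(u,v)\leftrightarrow E(u,z)$. Fixed formulas therefore define the order on the
$\mathsf a$-vertices, and define $U$ on the first $n$ of them. Let $\phi$ be
$\Theta^{[n]}$ interpreted through these formulas.

In the remaining case $\cC$ contains a flipped $(n+7)P_n$. Keep seven paths
entirely. For each $j\in U$ keep the first $j+1$ vertices of a further path, and
delete everything else. By Lemma~\ref{lem:unflip} the underlying union of paths
is definable. Its components of odd size have $n$ vertices, and the others have
the even sizes $j+1<n$ for $j\in U$.

The sentence $\phi$ picks a component $P$ of odd size and orders it from an
endpoint. A position $j$ of $P$ is in $U$ exactly when there is a component $Q$
of even size, ordered from an endpoint, such that
\[
 j+\mathrm{first}(Q)=\mathrm{last}(Q)
\]
in the concatenation of $P$ and $Q$. This concatenation has between $n$ and $2n$
elements, so $(x+y=z)^{[n]}$ expresses the equation. The sentence uses this
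description once to define a set $U\subseteq P$, and then asserts $\Theta^{[n]}$
on $P$.

In both cases we obtain a graph $G\in\cC$ with $O(n^2)$ vertices and a sentence
$\phi$ such that $G\models\phi$ if and only if $x$ is satisfiable. By
\eqref{eq:length}, $|\phi|\le C\log^*n$ for an absolute constant $C$. Both $G$
and $\phi$ are computable in polynomial time from $x$ and a description of the
flip, which depends only on $\ell$ and can be given as advice. For
$\delta\le1/(2C)$, an algorithm with dependence $\tow(\delta k)$ decides this
instance in polynomial time. Thus SAT is in $\mathrm{P/poly}$.
\end{proof}

Advice was used only to name the flip. It is unnecessary for half-graphs, since
one of the eight possible flips occurs for all $t$. It is also unnecessary when
the class contains connected graphs of unbounded diameter: it then contains all
paths, as shortest paths are induced, and hence every unflipped $mP_t$. This
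proves the following.

\begin{cor}\label{cor:uniform}
Let $\cC$ be a hereditary class that contains connected graphs of unbounded
diameter or flipped half-graphs of every order, and let $\delta$ be as in
Theorem~\ref{thm:hereditary}. If MSO model checking on $\cC$ has an algorithm
with dependence $\tow(\delta k)$, then $\mathrm{P}=\mathrm{NP}$.
\end{cor}

\section{Conclusions and Open Problems}

The non-elementary lower bound for MSO on paths is equivalent to a separation of
exponential-time classes, and its natural quantitative form is a tower of linear
height. For small-space algorithms the bound is unconditional, and bounded
shrub-depth is the only way for a hereditary class to escape it.

Three questions seem worth pursuing. Corollary~\ref{cor:tight} is a barrier to
excluding time $f(k)n^{O(1)}$ with elementary $f$ unconditionally, but linear
time $f(k)n$, with no restriction on space, may be within reach. We have not
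determined the additive constant in Corollary~\ref{cor:alt}; doing so would give
an analogue for paths of the exact heights in \cite{LPSXZ26}. Lastly, we do not
know whether $\mathrm{P}\ne\mathrm{NP}$ suffices in
Theorem~\ref{thm:hereditary}(c) for classes whose flips are hard to compute.

\end{document}
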